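\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Co-adapted couplings of L\'evy areas]{The optimal rate for co-adapted couplings of Brownian motion and all its L\'evy areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast two Brownian motions in $\R^d$, $d\ge3$, together with all their L\'evy areas, can be made to meet by a co-adapted coupling. For a nondecreasing slowly varying function $g$, the coupling time can have a tail of order $g(t)/\sqrt t$ if and only if $\int^\infty dt/(tg(t))<\infty$. Thus the optimal exponent is $1/2$, but no co-adapted coupling matches the decay of the total variation distance. The integral condition is sufficient on every Carnot group of step two, and we characterize algebraically the groups on which it is necessary. The logarithmic loss disappears if the coupling may depend on the time horizon.
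\end{abstract}

\maketitle

\section{Introduction and main results}

We study couplings of the hypoelliptic diffusion
\begin{equation}\label{eq0}
\Big(B_t,\ \Big(\tfrac12\int_0^t B^i\,dB^j-B^j\,dB^i\Big)_{1\le i<j\le d}\Big),
\end{equation}
which consists of a Brownian motion in $\R^d$ and all its L\'evy areas. A coupling of two copies, started at different points, is \emph{co-adapted} if both driving processes are Brownian motions in one and the same filtration. Markovian couplings are of this kind. We ask how fast $\PP(\tau>t)$ can decay, where $\tau$ is the first time at which the two copies meet.

\medskip

Ben Arous, Cranston and Kendall \cite{BCK} constructed a co-adapted coupling with $\tau<\infty$ for $d=2$. Kendall did so in every dimension \cite{K07}, and studied the distribution of his coupling times in \cite{K10}. For $d=2$, Banerjee and Kendall \cite{BK} obtained a tail of order $t^{-1/3}$, while Banerjee, Gordina and Mariano \cite{BGM} observed that no co-adapted coupling can do better than $t^{-1/2}$. It is asked in \cite{BK} whether $t^{-1/2}$ can be attained. The case $d\ge3$ is harder, since reflection and synchronous couplings no longer suffice \cite{K07}, and we know of no published bound close to $t^{-1/2}$ there. By contrast, couplings which look into the future do achieve $O(t^{-1/2})$; see \cite{BGM}, B\'en\'efice \cite{Be}, and the fixed-time construction of Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF}.

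\medskip

Here we find the optimal co-adapted rate for all $d\ge3$. We work on a general Carnot group of step two. Let $V=\R^d$, let $W\neq\{0\}$ be a Euclidean space, and let $[\cdot,\cdot]:V\times V\to W$ be a skew-symmetric bilinear map whose values span $W$. The group is $\G=V\times W$, with product and gauge
\[
(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12[x,x']\big),\qquad \|(x,z)\|=|x|+|z|^{1/2}.
\]
Brownian motion on $\G$ started at $(x,z)$ is $(B,A)$, where $B_0=x$ and $A_t=z+\frac12\int_0^t[B,dB]$. The diffusion \eqref{eq0} corresponds to the \emph{free} group, for which $W=\Lambda^2\R^d$ and $[x,y]=x\wedge y$.

A function $g:[1,\infty)\to[1,\infty)$ is called \emph{admissible} if it is continuous, nondecreasing and slowly varying at infinity. It is \emph{attainable} from $p,p'\in\G$ if some co-adapted coupling started at $p,p'$ satisfies
\[
\PP(\tau>t)=O\big(g(t)/\sqrt t\big)\quad\mbox{as }t\to\infty.
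\]

\subsection{An integral test for the coupling rate}

Our main result is the following.

\begin{thm}\label{free}
Let $\G$ be the free group with $d\ge3$, and let $p\ne p'$. An admissible function $g$ is attainable from $p,p'$ if and only if
\begin{equation}\label{test}
\int_1^\infty\frac{dt}{t\,g(t)}<\infty.
\end{equation}
\end{thm}

For example, for each $\ep>0$ there is a co-adapted coupling with tail of order $t^{-1/2}\log t\,(\log\log t)^{1+\ep}$, whereas every co-adapted coupling satisfies
\[
\limsup_{t\to\infty}\frac{\sqrt t\;\PP(\tau>t)}{\log t\,\log\log t}=\infty.
\]
The total variation distance between the two laws is $O(t^{-1/2})$, so no co-adapted coupling is efficient, whatever the starting points.

\subsection{General groups of step two}

We call $\G$ \emph{triangular} if $V$ has a basis $e_1,\dots,e_d$ such that the spaces $W_0=\{0\}$ and $W_i=[e_1,V]+\dots+[e_i,V]$ satisfy
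\begin{equation}\label{tri}
\dim W_i\le\dim W_{i-1}+1
\end{equation}
for $1\le i\le d$. Heisenberg groups and their products are triangular. A group is not triangular if
\begin{equation}\label{rank}
\dim\,[x,V]\ge2\quad\mbox{for every }x\in V\setminus\{0\}.
\end{equation}
Condition \eqref{rank} holds for the free groups with $d\ge3$, where $\dim[x,V]=d-1$, and for all H-type groups with $\dim W\ge2$.

\begin{thm}\label{general}
Let $\G$ be a Carnot group of step two, and let $g$ be admissible.
\begin{enumerate}
\item[(i)] If \eqref{test} holds, then for all $p,p'$ there is a co-adapted coupling with
\[
\PP(\tau>t)\le C(\G,g)\,\|p'^{-1}p\|\,\frac{g(t)}{\sqrt t}\quad\mbox{for all }t\ge1.
\]
\item[(ii)] If $\G$ is not triangular and $g$ is attainable from every pair of points, then \eqref{test} holds.
\item[(iii)] If $\G$ is triangular, then from every pair of points there is a co-adapted coupling with $\PP(\tau>t)=O(t^{-1/2}\log t\,\log\log t)$.
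\end{enumerate}
\end{thm}

The rate in (iii) violates \eqref{test}. Hence the integral test describes the rates attainable from all pairs of points \emph{exactly when $\G$ is not triangular}, a property which does not depend on the Euclidean structure of $V$. We do not claim that the rate in (iii) is optimal.

\subsection{Couplings with a prescribed horizon}

The logarithms above arise only because a single coupling has to work for all times.

\begin{thm}\label{horizon}
Let $\G$ be a Carnot group of step two. For all $p,p'$ and each $t>0$ there is a co-adapted coupling, depending on $t$, with
\[
\PP(\tau>t)\le C(\G)\,\|p'^{-1}p\|/\sqrt t.
\]
\end{thm}

\subsection{Organization of the article}
Section~\ref{prelim} collects the stochastic calculus we need. In Section~\ref{upper} we construct the couplings of Theorems~\ref{general}(i) and~\ref{horizon}. In Section~\ref{lower} we build an approximate subsolution of the Bellman equation of the problem, and deduce Theorems~\ref{free} and~\ref{general}(ii). Triangular groups are treated in Section~\ref{trisec}.

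\section{Preliminaries}\label{prelim}

\subsection{Notation}
Positive constants $C,c$ may change from line to line, and depend only on $\G$ unless we say otherwise. We put $m(s)=\min\{s,1\}$. This function is concave and subadditive on $[0,\infty)$, so for nonnegative random variables $T_k$,
\begin{equation}\label{subadd}
\PP\Big(\sum_kT_k>t\Big)\le\EE\,m\Big(\sum_kT_k/t\Big)\le\sum_k\EE\,m(T_k/t).
\end{equation}
Also, if $\PP(T>t)\le s/\sqrt t$ for all $t>0$, then $\EE\,m(T/t)\le2s/\sqrt t$.

We use Potter's bound \cite[Theorem 1.5.6]{BGT}: if $g$ is admissible and $\ep>0$, then
\begin{equation}\label{potter}
g(st)\le C(g,\ep)\,s^\ep g(t)\quad\mbox{for all }s,t\ge1.
\end{equation}

\subsection{The difference process}
The following computation is standard; compare \cite{K07,BJ}. Given a co-adapted coupling, set
\[
(X,Z)=(B',A')^{-1}(B,A),\qquad Y=B+B',\qquad R=|X|.
\]
Then $X=B-B'$ and $Z=A-A'+\frac12[B,B']$, and $\tau$ is the hitting time of $(0,0)$ by $(X,Z)$. We may and do assume that $B=B'$ after time $\tau$.

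We have $d\langle B^i,B'^j\rangle=J_{ij}\,dt$ for an adapted matrix $J$ of operator norm at most $1$. With $\Sigma=2I-J-J^t$ and $\Theta=J-J^t$,
\[
d\langle X,X\rangle=\Sigma\,dt,\qquad d\langle Y,Y\rangle=(4I-\Sigma)\,dt,\qquad d\langle X,Y\rangle=\Theta\,dt.
\]
It\^o's formula gives, in any orthonormal basis $(e_i)$ of $V$,
\begin{equation}\label{dZ}
dZ=\tfrac12[X,\circ\,dY]=\tfrac12[X,dY]+\tfrac14\sum_{i,j}\Theta_{ij}[e_i,e_j]\,dt.
\end{equation}
Hence, for $F\in C^2(V\times W)$, the drift of $F(X,Z)$ is
\begin{multline*}
\cL_JF=\tfrac12\tr(\Sigma\nabla_x^2F)+\tfrac18\sum_{i,j}(4I-\Sigma)_{ij}\nabla_z^2F\big([x,e_i],[x,e_j]\big)\\
+\sum_{i,j}\Theta_{ij}\Big(\tfrac12\partial_{x_i}\nabla_zF\cdot[x,e_j]+\tfrac14\nabla_zF\cdot[e_i,e_j]\Big).
\end{multline*}

For $x\ne0$ write $R=|x|$ and $e=x/R$, and set
\[
a=e\cdot\Sigma e\in[0,4],\qquad b=\tr\Sigma-a\in[0,4d].
\]
Take $e_1=e$. The joint covariance matrix of $(X,Y)$ is nonnegative, so for $i,j\ge2$ and all $k$,
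\begin{equation}\label{entries}
|\Sigma_{ij}|\le b,\qquad|\Sigma_{1j}|\le\sqrt{ab},\qquad|\Theta_{jk}|\le2\sqrt b.
\end{equation}
As $\Theta$ is skew-symmetric, the last bound covers all its entries. Since $[x,e_1]=0$, we obtain
\begin{equation}\label{gen}
2\cL_JF\ge\tr(\Sigma\nabla_x^2F)+\cS F-C\sqrt b\,\cR F,
\end{equation}
where
\begin{gather*}
\cS F=R^2\tr(C_e\nabla_z^2F),\qquad C_e=\sum_j[e,e_j]\otimes[e,e_j],\\
\cR F=|\nabla_zF|+R|\nabla_x\nabla_zF|+R^2|\nabla_z^2F|.
\end{gather*}
The nonnegative matrix $C_e$ has rank $\dim[e,V]$ and depends smoothly on $e$.

\subsection{Three elementary couplings}
All our couplings have the form $dB'=O\,dB$, with $O$ an adapted orthogonal matrix. They are co-adapted by L\'evy's characterization. As in \cite{K07}, we use three kinds of matrices.

\smallskip
\emph{Synchronous coupling.} Here $O=I$. Then $X$ is constant and $dZ=[X,dB]$.

\smallskip
\emph{Reflection.} Let $e$ be a unit vector with $X\in\R e$, and $O=I-2e\otimes e$. Then $X$ is a Brownian motion on $\R e$ with variance $4$ per unit time, and again $dZ=[X,dB]$.

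\smallskip
\emph{Rotation with parameter $\kappa\in\R$.} Let $f_1,f_2$ be orthonormal vectors whose span contains $X$, and identify this plane with $\mathbb C$. Write $\kappa=\cot(\theta/2)$ with $0<\theta<2\pi$. Let $O$ be multiplication by $e^{i\theta}$ on the plane and the identity on its orthogonal complement. Then $X$ is a Brownian motion in the plane, each coordinate having variance $4/(1+\kappa^2)$ per unit time. Moreover $dY=i\kappa\,dX+2\,dB^\perp$, where $B^\perp$ is the component of $B$ orthogonal to the plane. Since $[x,iv]=(x\cdot v)[f_1,f_2]$ for $x,v$ in the plane, \eqref{dZ} becomes
\begin{equation}\label{rot}
dZ=\frac\kappa4\,[f_1,f_2]\,d(R^2)+[X,dB^\perp].
\end{equation}

For the Heisenberg group, an estimate like the next one appears in \cite[Section 3]{BGM}.

\begin{lem}\label{refl}
Start with $R=r$ and reflect until $X=0$. The duration $T$ and the increment $\zeta$ of $Z$ satisfy, for all $t,\lambda>0$,
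\[
\PP(T>t)\le Cr/\sqrt t,\qquad\PP(|\zeta|>\lambda^2)\le Cr/\lambda.
\]
\end{lem}

\begin{proof}
The first bound is the usual one for a Brownian hitting time. For the second we may assume $\lambda>r$. Let $T'$ be the exit time of $R$ from $(0,\lambda)$, so that $\PP(T'\ne T)=r/\lambda$. Since $R^4-24\int R^2dt$ is a local martingale,
\[
\EE|Z_{T'}-Z_0|^2\le C\,\EE\int_0^{T'}R^2dt\le Cr\lambda^3.
\]
Chebyshev's inequality concludes the proof.
\end{proof}

\section{Construction of the couplings}\label{upper}

In this section $\G$ is arbitrary. We repeatedly separate the two Brownian motions by a rotation which reduces $|Z|$, and bring them back together by reflection.

\subsection{One cycle}
Fix a small $\ep_0>0$. Given $z\ne0$ and $r>0$, a \emph{cycle of radius $r$} from $(0,z)$ is defined as follows. Since the brackets span $W$, we can choose an ordered pair $f_1,f_2$ of standard basis vectors with $z\cdot[f_1,f_2]\ge c_0|z|$, where $c_0=c_0(\G)>0$. Rotate in their plane with parameter $\kappa=-4\ep_0|z|/r^2$ until $R=r$. Then reflect until $X=0$. Call the final state $(0,z')$. The duration $T^{\rm rot}$ of the rotation satisfies
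\begin{equation}\label{rottime}
\EE T^{\rm rot}=\frac{r^2(1+\kappa^2)}8=\frac{r^2}8+\frac{2\ep_0^2|z|^2}{r^2}.
\end{equation}

We measure progress at the scale $2^j$, $j\in\Z$, by
\[
F_j(z)=2^j\phi(4^{-j}|z|),\qquad\phi(s)=\min\{s,s^{1/4}\}.
\]
The function $\phi$ is increasing, concave and subadditive, and $\phi(\beta s)\le\beta^{1/4}\phi(s)$ for $0<\beta\le1$. Also $F_j(z)\le|z|^{1/2}$.

\begin{lem}\label{cycle}
There are $\ep_0>0$, $\beta\in(0,1)$ and $C_1$, depending only on $\G$, such that for all $z\neq0$, $r>0$ and $j\in\Z$,
\[
\EE F_j(z')\le\beta F_j(z)+C_1r.
\]
\end{lem}

\begin{proof}
By \eqref{rot}, the value of $Z$ after the rotation is $\tilde z=z-\ep_0|z|[f_1,f_2]+\zeta'$, where $\EE\zeta'=0$ and
\[
\EE|\zeta'|^2\le Cr^2\,\EE T^{\rm rot}\le C(r^4+\ep_0^2|z|^2).
\]
Therefore $\EE|\tilde z|^2\le(1-2c_0\ep_0+C\ep_0^2)|z|^2+Cr^4$. For small $\ep_0$ we get $\EE|\tilde z|\le\beta_0|z|+Cr^2$ with $0<\beta_0<1$. By Jensen's inequality and the properties of $\phi$,
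\[
\EE F_j(\tilde z)\le\beta_0^{1/4}F_j(z)+Cr.
\]
By Lemma~\ref{refl}, the increment $\zeta=z'-\tilde z$ satisfies
\begin{equation}\label{Fzeta}
\EE F_j(\zeta)=2^j\int_0^\infty\phi'(s)\,\PP(|\zeta|>4^js)\,ds\le Cr\int_0^\infty\phi'(s)s^{-1/2}ds\le Cr.
\end{equation}
Finally, $F_j(z')\le F_j(\tilde z)+F_j(\zeta)$.
\end{proof}

\subsection{The choice of the radii}
The constant $C_1$ is the same at all scales. We can therefore close the recursion by taking for $r$ a summable combination of the $F_j$.

\begin{prop}\label{weights}
Let $(\gamma_j)_{j\in\Z}$ be positive numbers with $\sum\gamma_j\le1$. For all $p,p'$ there is a co-adapted coupling such that, for all $t>0$,
\begin{equation}\label{wbound}
\PP(\tau>t)\le C\|p'^{-1}p\|\sum_{j\in\Z}2^{-j}\,m\Big(\frac{4^j}{\gamma_j^2t}\Big).
\end{equation}
\end{prop}

\begin{proof}
Put $D=\|p'^{-1}p\|$ and
\[
r(z)=\frac{1-\beta}{2C_1}\sum_j\gamma_jF_j(z)\le C|z|^{1/2}.
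\]
First reflect until $X=0$, and call the resulting state $(0,z_0)$. By \eqref{Fzeta}, $\EE F_j(z_0)\le CD$ for all $j$. Given $z_k\ne0$, obtain $z_{k+1}$ by a cycle of radius $r_k=r(z_k)$. If $z_k=0$ we stop, and set all later $z_i$ and $r_i$ equal to zero. Let $S\le\infty$ be the total duration of these steps. After time $S$ we couple synchronously.

Multiplying the inequality of Lemma~\ref{cycle} by $\gamma_j$ and summing gives $\EE r_{k+1}\le\frac{1+\beta}2\EE r_k$. Hence $\sum_k\EE r_k\le CD$. Summing the same inequality over $k$ now gives
\begin{equation}\label{green}
\sum_k\EE F_j(z_k)\le CD\quad\mbox{for every }j.
\end{equation}
In particular $z_k\to0$ almost surely. By continuity of the paths, $\tau\le S$.

If $4^j\le|z_k|<4^{j+1}$, then $F_j(z_k)\ge2^j$. By \eqref{green}, the expected number of such $k$ is at most $CD2^{-j}$. For such $k$ we also have $c\gamma_j2^j\le r_k\le C2^j$. So by \eqref{rottime} the rotation in this cycle has conditional mean duration at most $C4^j/\gamma_j^2$. By Jensen's inequality, the total contribution of the rotations to the last sum in \eqref{subadd} is bounded by the right side of \eqref{wbound}.

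By Lemma~\ref{refl}, the reflections contribute at most $C(D+\sum_k\EE r_k)/\sqrt t\le CD/\sqrt t$. This is also bounded by the right side of \eqref{wbound}, as the terms with $2^j\ge\sqrt t$ show.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(i)]
Constants may now depend on $g$. By \eqref{test}, we can take $\gamma_j=c/g(4^j)$ for $j\ge0$ and $\gamma_j=c2^{j/4}$ for $j<0$. Let $t\ge1$. In the sum in \eqref{wbound}, the terms with $j<0$ add up to at most $C/t$. Each term with $1\le2^j\le\sqrt t/g(t)$ is at most $C2^jg(t)^2/t$, and each remaining term is at most $2^{-j}$. So the sum is at most $Cg(t)/\sqrt t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{horizon}]
Let $4^n\le t<4^{n+1}$ and $\gamma_j=c2^{-|j-n|/4}$. The sum in \eqref{wbound} is at most
\[
\frac Ct\sum_{j\le n}2^{(j+n)/2}+\sum_{j>n}2^{-j}\le\frac C{\sqrt t}.\qedhere
\]
\end{proof}

\section{Necessity of the integral condition}\label{lower}

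The main result of this section is the following.

\begin{prop}\label{nec}
Assume \eqref{rank}. If an admissible function $g$ is attainable from some pair of distinct points, then \eqref{test} holds.
\end{prop}

\subsection{Strategy of proof}
This subsection is only motivation. The mean $y=\EE R_t$ is nondecreasing. At each scale $\lambda$, with probability about $y/\lambda$, an excursion of $X$ leaves behind a difference of areas of order $\lambda^2$. Under \eqref{rank}, waiting does not remove this difference, because a Brownian motion in two or more dimensions does not hit points. To remove it in time $\lambda^2/\eta^2$, one has to separate the Brownian motions by about $\eta\lambda$. This multiplies $y$ by about $1+\eta$, and forces $g\gtrsim y/\eta$. Hence $dy/d\log t\gtrsim y^2/g$, and $y$ blows up unless \eqref{test} holds.

To make this rigorous we combine two functions which are homogeneous of degree one under the dilations of $\G$. One is $R$. The other is a gauge $E$, adapted to the direction of $x$, with $\cS E>0$. We multiply $R$ by a weight $\mu$ which decreases slowly with the scale, and use $E$ to absorb the resulting error. We also smooth $R$ at the scale $\eta\lambda$, which provides enough convexity to absorb the dependence of $E$ on the direction.

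\subsection{An approximate subsolution}
Let $\delta\in(0,\frac12]$, and let $\xi:[1,\infty)\to(0,\infty)$ be a $C^2$ function with
\begin{equation}\label{xi}
-\delta\xi\le\lambda\xi'\le0,\qquad\lambda^2|\xi''|\le2\delta\xi,\qquad\mu(\lambda):=\int_\lambda^\infty\xi(s)\frac{ds}s<\infty.
\end{equation}
Set $\eta=\xi/\mu$. Since $\xi(s)\ge\xi(\lambda)(\lambda/s)^\delta$ for $s\ge\lambda$, and $\lambda\eta'/\eta=\lambda\xi'/\xi+\eta$, we have
\begin{equation}\label{eta}
0<\eta\le\delta,\qquad\lambda|\eta'|\le\delta\eta,\qquad\lambda^2|\eta''|\le C\eta.
\end{equation}
For $(x,z)\in\G$ and a parameter $\ell\ge1$, put
\[
N=(R^4+|z|^2+\ell^4)^{1/4}.
\]

\begin{lem}\label{subsol}
Assume \eqref{rank}. There exist $\delta\in(0,\frac12]$ and $C$, depending only on $\G$, with the following property. For each $\xi$ satisfying \eqref{xi} there is a $C^2$ function $\Psi(x,z,\ell)$, with $\nabla_x\Psi$ and $R\nabla_z\Psi$ bounded, such that
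\begin{equation}\label{size}
\mu(N)R\le\Psi\le C\mu(N)N,\qquad\Psi(0,0,\ell)\le C\ell\xi(\ell),\qquad|\partial_\ell\Psi|\le C\xi(\ell),
\end{equation}
and, for every $J$ of norm at most $1$,
\begin{equation}\label{drift}
\cL_J\Psi\ge-C\,\xi(\ell)\eta(\ell)^2/\ell.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the adapted gauge.} By \eqref{rank} and compactness, the two largest eigenvalues of $C_e$ are bounded below by a positive constant on the unit sphere. So we can fix $\ep>0$ such that $M_e=(C_e+\ep I)^{-1}$ satisfies
\[
\tr(C_eM_e)\ge\tfrac74,\qquad M_eC_eM_e\le M_e.
\]
For $x\ne0$ define
\[
E=(R^4+z\cdot M_ez+\ell^4)^{1/4}.
\]
Then $cN\le E\le CN$, and
\begin{equation}\label{SE}
\cS E=R^2\Big(\frac{\tr(C_eM_e)}{2E^3}-\frac{3\,z\cdot M_eC_eM_ez}{4E^7}\Big)\ge\frac{R^2}{8E^3}\ge c\frac{R^2}{N^3}.
\end{equation}
A subscript $R$ denotes differentiation along the ray through $x$, so that $F_{RR}=\nabla_x^2F(e,e)$. Direct differentiation gives
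\begin{gather*}
0\le E_R\le CR^3/N^3,\qquad E_{RR}\ge0,\qquad R|\nabla_xE|+R^2|\nabla_x^2E|\le CN,\\
R|\nabla_xN|+R^2|\nabla_x^2N|\le CR^4/N^3,
\end{gather*}
and, for both $F=E$ and $F=N$,
\[
|\nabla_zF|+R|\nabla_x\nabla_zF|+N^2|\nabla_z^2F|\le C/N,\qquad|\partial_\ell F|\le1.
\]

\emph{Step 2: definition of $\Psi$.} Let $1\le K\le L$ be constants to be chosen, with $L\delta\le1$. Until we choose them, $C$ and $c$ do not depend on $K,L,\delta$. For $x\in V$ and $\lambda\ge1$ put
\[
\sigma=L\lambda\eta(\lambda),\qquad\rho=(R^2+\sigma^2)^{1/2},\qquad\chi=R^4/\rho^4,
\]
and $G(x,\lambda)=\mu(\lambda)\rho$, $H(x,\lambda)=\xi(\lambda)\chi$. We define
\[
\Psi=f+KhE,\qquad f=G(x,N),\quad h=H(x,N).
\]
The factor $R^4$ in $\chi$ makes $hE$, extended by zero, of class $C^2$ across $x=0$. So it suffices to prove \eqref{drift} for $x\ne0$. From now on all functions of $\lambda$ are evaluated at $\lambda=N$. By \eqref{eta},
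\[
\sigma\le N,\qquad\rho\le2N,\qquad N|\sigma'|+N^2|\sigma''|\le C\sigma,\qquad\mu\sigma=L\xi N.
\]
We abbreviate
\[
\Gamma=a\frac{\sigma^2}{\rho^3}+\frac b\rho,\qquad\omega=\delta+\frac\sigma\rho.
\]

\emph{Step 3: the term $f$.} For fixed $\lambda$ we have $\tr(\Sigma\nabla_x^2G)=\mu\Gamma$. Since $\mu'=-\xi/\lambda$,
\[
|G_\lambda|+N|G_{\lambda\lambda}|+\rho|\nabla_xG_\lambda|\le C\Big(\frac{\xi\rho}N+\frac{\mu\sigma^2}{\rho N}\Big)\le C\xi\Big(1+L\frac\sigma\rho\Big).
\]
The chain rule and the bounds on $N$ give
\begin{equation}\label{fest}
\tr(\Sigma\nabla_x^2f)+\cS f\ge\mu\Gamma-C\Big(1+L\frac\sigma\rho\Big)\frac{\xi R^2}{N^3},\qquad\cR f\le CL\frac\xi N.
\end{equation}

\emph{Step 4: the term $hE$.} We have $R\chi_R=-\sigma\chi_\sigma=4\chi\sigma^2/\rho^2$. One more application of $R\partial_R$ or $\sigma\partial_\sigma$ again gives $O(\chi\sigma^2/\rho^2)$. With \eqref{xi}, this yields
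\begin{gather*}
R|\nabla_xH|+R^2|\nabla_x^2H|\le C\xi\chi\sigma^2/\rho^2,\\
N|H_\lambda|+N^2|H_{\lambda\lambda}|+RN|\nabla_xH_\lambda|\le C\xi\chi\omega.
\end{gather*}
By the chain rule,
\begin{gather*}
R|\nabla_xh|+R^2|\nabla_x^2h|\le C\xi\chi\Big(\frac{\sigma^2}{\rho^2}+\omega\frac{R^4}{N^4}\Big),\\
|\nabla_zh|+R|\nabla_x\nabla_zh|+N^2|\nabla_z^2h|\le C\frac{\xi\omega}{N^2}.
\end{gather*}
We now apply the product rule. By \eqref{SE} and $1-\chi\le2\omega$,
\begin{equation}\label{hz}
\cS(hE)\ge(c-C\omega)\frac{\xi R^2}{N^3},\qquad\cR(hE)\le C\frac\xi N.
\end{equation}
By $E_{RR}\ge0$ and $\chi/R^2\le1/\rho^2$,
\[
(hE)_{RR}\ge-C\xi N\frac{\sigma^2}{\rho^4}-C\omega\frac{\xi R^2}{N^3},\qquad|\nabla_x^2(hE)|\le C\frac{\xi N}{\rho^2}.
\]
Observe that
\[
\xi N\Big(a\frac{\sigma^2}{\rho^4}+\frac{b+\sqrt{ab}}{\rho^2}\Big)=\frac\mu L\Big(\frac\sigma\rho\,\Gamma+\sqrt{a\frac{\sigma^2}{\rho^3}\cdot\frac b\rho}\,\Big)\le\frac{2\mu\Gamma}L.
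\]
So \eqref{entries} gives
\begin{equation}\label{hx}
\tr\big(\Sigma\nabla_x^2(hE)\big)\ge-\frac CL\mu\Gamma-C\omega\frac{\xi R^2}{N^3}.
\end{equation}

\emph{Step 5: conclusion.} Inserting \eqref{fest}--\eqref{hx} into \eqref{gen}, we find
\[
2\cL_J\Psi\ge\Big(1-\frac{CK}L\Big)\mu\Gamma+\Big(cK-CK\delta-C-CL\frac\sigma\rho\Big)\frac{\xi R^2}{N^3}-CL\sqrt b\,\frac\xi N.
\]
Choose $K$ large, then $L$ large, then $\delta$ small, so that
\[
cK-CK\delta-C\ge1,\qquad CK/L\le\tfrac12,\qquad L\delta\le1.
\]
Absorbing $K$ and $L$ into the constants, we get
\[
2\cL_J\Psi\ge\frac{\mu b}{2\rho}-C\sqrt b\,\frac\xi N+\frac\xi{N^3}(R^2-CR\sigma).
\]
The first two terms add up to at least $-C\xi^2\rho/(\mu N^2)\ge-C\xi\rho\sigma/N^3$. Since $\rho\le R+\sigma$,
\[
2\cL_J\Psi\ge\frac\xi{N^3}\big(R^2-CR\sigma-C\sigma^2\big)\ge-C\frac{\xi\sigma^2}{N^3}\ge-C\frac{\xi\eta^2}N.
\]
The function $\xi\eta^2/\lambda$ is nonincreasing, by \eqref{xi} and \eqref{eta}. As $N\ge\ell$, this proves \eqref{drift}.

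The first two bounds in \eqref{size} follow from the definition of $\Psi$ and $\mu\sigma=L\xi N$. The derivative bounds above give $|\partial_\ell\Psi|\le C\xi(N)\le C\xi(\ell)$ and $|\nabla_x\Psi|+R|\nabla_z\Psi|\le C\mu(1)$.
\end{proof}

\subsection{An inequality valid for every coupling}
Assume \eqref{rank}, and fix $\delta$ as in Lemma~\ref{subsol}. Consider a coupling from distinct points which attains the admissible function $g$. After multiplying $g$ by a constant,
\begin{equation}\label{tail}
\PP(\tau>t)\le g(t)/\sqrt t\quad\mbox{for all }t\ge1.
\end{equation}
There is $t_*\ge0$ with $\EE R_{t_*}>0$. Otherwise $X\equiv0$, so $Z$ is constant by \eqref{dZ}, and $\tau=\infty$. Put $N_*=(R_{t_*}^4+|Z_{t_*}|^2+1)^{1/4}$.

\begin{lem}\label{ineq}
Suppose that $\xi$ satisfies \eqref{xi}, that $\mu(\lambda)=O(\lambda^{-\delta/2})$, and that $\eta(1)^{-2}\ge t_*$. Then, with $C=C(\G)$,
\begin{equation}\label{main}
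\EE\big[\mu(N_*)R_{t_*}\big]\le C\xi(1)+C\int_1^\infty\frac{\xi(\lambda)^2}{\mu(\lambda)}\,g\Big(\frac{\lambda^3}{\eta(1)^2}\Big)\frac{d\lambda}\lambda.
\end{equation}
\end{lem}

\begin{proof}
Set $\vartheta(\lambda)=\lambda^2/\eta(\lambda)^2$. By \eqref{eta}, $1\le\lambda\vartheta'/\vartheta\le3$. Let $\ell_t=1$ for $t\le\vartheta(1)$ and $\ell_t=\vartheta^{-1}(t)$ afterwards. Write $\Psi_t=\Psi(X_t,Z_t,\ell_t)$, and define $N_t$ likewise. By It\^o's formula and Lemma~\ref{subsol}, for $t\ge t_*$,
\begin{multline}\label{ito}
\EE\big[\mu(N_*)R_{t_*}\big]\le\EE\Psi_{\min\{t_*,\tau\}}\le\EE[\Psi_t;\tau>t]+\EE\Psi_\tau\\
+C\,\EE\int_0^\tau\frac{\xi(\ell_s)\eta(\ell_s)^2}{\ell_s}\,ds+C\,\EE\int_0^\tau\xi(\ell_s)\,d\ell_s.
\end{multline}
Let $I(\ell)=\xi(1)+\int_1^\ell\xi(\lambda)\,d\lambda$. Since $\vartheta'\le3\lambda/\eta^2$, both integrals in \eqref{ito} are at most $3I(\ell_\tau)$. Since $\xi$ is nonincreasing, $\Psi_\tau\le C\ell_\tau\xi(\ell_\tau)\le CI(\ell_\tau)$. Moreover, by \eqref{tail},
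\[
\EE I(\ell_\tau)=\xi(1)+\int_1^\infty\xi(\lambda)\,\PP(\tau>\vartheta(\lambda))\,d\lambda\le\xi(1)+\int_1^\infty\frac{\xi^2}\mu\,g(\vartheta(\lambda))\frac{d\lambda}\lambda.
\]
As $\vartheta(\lambda)\le\vartheta(1)\lambda^3$, it only remains to show that $\EE[\Psi_t;\tau>t]\to0$ as $t\to\infty$.

For this, we let constants depend on $\xi$ and on the coupling. For $q=(R^4+|z|^2+1)^{1/2}$, the function $\cL_Jq$ is bounded uniformly in $J$. So, for $t\ge1$,
\[
\EE q(X_t,Z_t)\le C+C\int_0^t\PP(\tau>s)\,ds\le Cg(t)\sqrt t.
\]
Since $N_t^2\le q(X_t,Z_t)+\ell_t^2$ and $\ell_t^2\le t$, we get $\EE[N_t^2;\tau>t]\le Cg(t)\sqrt t$. Now $\Psi\le CN^\alpha$ with $\alpha=1-\delta/2$. H\"older's inequality and \eqref{potter} give
\[
\EE[\Psi_t;\tau>t]\le C\big(g(t)\sqrt t\big)^{\alpha/2}\big(g(t)/\sqrt t\big)^{1-\alpha/2}=Cg(t)\,t^{-\delta/4}\to0.\qedhere
\]
\end{proof}

\subsection{The choice of the weight}

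\begin{proof}[Proof of Proposition~\ref{nec}]
Suppose that \eqref{tail} holds and \eqref{test} fails. For $u\in\R$ put $\gamma(u)=1/g(e^{3\max\{u,0\}})$. This function is continuous and nonincreasing, $\gamma\le1$, and $\int_0^\infty\gamma=\infty$. Given $n\ge1$, choose $u_n$ with $\int_0^{u_n}\gamma=n$, and set
\[
\nu(u)=\int_u^{u_n}\gamma\quad\mbox{for }u\le u_n,\qquad\nu(u)=0\quad\mbox{for }u\ge u_n.
\]
Below, constants may depend on $g$ but not on $n$.

Let $k_1(v)=\delta e^{-\delta v}$ for $v>0$ and $k_1(v)=0$ otherwise, and let $k=k_1*k_1$. Thus $k(v)=\delta^2ve^{-\delta v}$ for $v>0$. Put
\[
\xi_0=2\nu\gamma,\qquad\xi_1=k_1*\xi_0,\qquad\xi_2=k_1*\xi_1,\qquad\xi(e^u)=\xi_2(u).
\]
The function $\xi_0=-(\nu^2)'$ is continuous and nonincreasing, with linear growth at $-\infty$. Hence $0\le\xi_0\le\xi_1\le\xi_2$ and $\xi_2>0$. Also
\[
\xi_2'=\delta(\xi_1-\xi_2),\qquad\xi_2''=\delta^2(\xi_0-2\xi_1+\xi_2).
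\]
Since $\lambda\xi'=\xi_2'$ and $\lambda^2\xi''=\xi_2''-\xi_2'$, the conditions \eqref{xi} hold, with
\[
\mu(e^u)=(k*\nu^2)(u).
\]
For fixed $n$ this is $O(ue^{-\delta u})$ as $u\to\infty$. From $n\le\nu(-v)\le n+v$ for $v\ge0$ we get
\[
n^2\le\mu(1)\le Cn^2,\qquad cn\le\xi(1)\le Cn,\qquad cn^2\le\eta(1)^{-2}\le Cn^2.
\]
So Lemma~\ref{ineq} applies for large $n$.

By the Cauchy--Schwarz inequality,
\[
\frac{\xi^2}\mu(e^u)\le4\int_0^\infty\gamma(u-v)^2\,\mathbf 1_{\{u-v<u_n\}}\,k(v)\,dv.
\]
By \eqref{potter} with $\ep=\delta/6$, for $u,v\ge0$,
\[
g\big(e^{3u}\eta(1)^{-2}\big)\le Cn^{\delta/3}e^{\delta v/2}/\gamma(u-v).
\]
Integrating in $u$ first, we see that the right side of \eqref{main} is at most
\[
Cn+Cn^{\delta/3}\int_0^\infty\nu(-v)\,e^{\delta v/2}k(v)\,dv\le Cn^{1+\delta/3}.
\]
On the other hand, $\mu(e^u)\ge\nu(u)^2\ge(n-u)_+^2$ for $u\ge0$. Thus
\[
\EE\big[(1-n^{-1}\log N_*)_+^2\,R_{t_*}\big]\le Cn^{\delta/3-1}.
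\]
Letting $n\to\infty$ gives $\EE R_{t_*}=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
The free group with $d\ge3$ satisfies \eqref{rank}. Combine Theorem~\ref{general}(i) with Proposition~\ref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(ii)]
Take a longest linearly independent sequence $e_1,\dots,e_k$, possibly empty, which satisfies \eqref{tri} for $i\le k$. Let $U$ be its span. Since $\G$ is not triangular, $U\ne V$. As $[U,V]\subseteq W_k$, the bracket descends to a map $V/U\times V/U\to W/W_k$. By the maximality of $k$, the corresponding group $\bar\G$ satisfies \eqref{rank}.

Identify $V/U$ with $U^\perp$. The projection $\G\to\bar\G$ is a homomorphism which sends Brownian motions to Brownian motions in the same filtration, and it does not increase the meeting time. Choose starting points with distinct projections and apply Proposition~\ref{nec} to $\bar\G$.
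\end{proof}

\section{Triangular groups}\label{trisec}

Let $\G$ be triangular. By the Gram--Schmidt procedure we may take the basis in \eqref{tri} to be orthonormal. We remove the components of $Z$ one at a time. The second phase of the following construction alternates reflection and synchronous coupling, an idea which goes back to \cite{BCK,K07}.

\begin{lem}\label{stage}
Suppose $W_i\ne W_{i-1}$. Let $z\in W_i$, $|z|\le\rho^2$ and $0<r\le\rho$. There is a coupling which leads from $(0,z)$ to a state $(0,z')$ with $z'\in W_{i-1}$, in a time $T$, such that for all $t,\lambda>0$,
\begin{align}
\PP(T>t)&\le C\Big(\frac{\rho^2}{r\sqrt t}\Big)^{3/2}+C\frac r{\sqrt t}\log\Big(2+\frac{\sqrt t}r\Big),\label{stT}\\
\PP(|z'-z|>\lambda^2)&\le C\frac{\rho^2}{\lambda^2}+C\frac r\lambda.\label{stZ}
\end{align}
\end{lem}

\begin{proof}
We use only synchronous coupling and reflection in the direction $e_i$. Thus $X$ stays in $\R e_i$, and $dZ=[X,dB]$ takes values in $W_i$. Let $\hat Z$ be the coordinate of $Z$ along a unit vector of $W_i$ orthogonal to $W_{i-1}$. It is a local martingale with $d\langle\hat Z\rangle=c_iR^2dt$, where $c_i>0$. There are two phases. Denote their durations by $T_1,T_2$, and the integrals of $R^2$ over them by $Q_1,Q_2$.

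\emph{Phase 1.} For $k=0,1,\dots$, step $k$ consists of reflecting until $R=2^kr$, and then coupling synchronously until $|\hat Z|\ge4^{k+1}\rho^2$. The phase ends as soon as $\hat Z=0$. By the maximal inequality, step $k$ is begun with probability at most $4^{-k}$. Its conditional mean duration is at most $C4^k\rho^4/r^2$, and $R\le2^kr$ during it. Since $m(s)\le s^{3/4}$,
\begin{align*}
\EE\,m(T_1/t)&\le\sum_k4^{-k}m\Big(\frac{C4^k\rho^4}{r^2t}\Big)\le C\Big(\frac{\rho^2}{r\sqrt t}\Big)^{3/2},\\
\EE\,m(Q_1/\lambda^4)&\le\sum_k4^{-k}m\Big(\frac{C16^k\rho^4}{\lambda^4}\Big)\le C\frac{\rho^2}{\lambda^2}.
\end{align*}
The final value $r'$ of $R$ satisfies $\EE r'\le2r$. If $r'=0$ we are done.

\emph{Phase 2.} A round starts with $R=s>0$ and $\hat Z=0$. We reflect until $R\in\{s/2,2s\}$, and then couple synchronously until $\hat Z=0$. The reflection has mean duration at most $Cs^2$, and after it $\EE|\hat Z|\le Cs^2$. By the Brownian hitting time estimate, the duration $T'$ of the round satisfies $\EE\,m(T'/t)\le Cm(s/\sqrt t)$. The integral $Q'$ of $R^2$ over the round is at most $4s^2T'$, so $\EE\,m(Q'/\lambda^4)\le Cm(s^2/\lambda^2)$.

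Over successive rounds, $\log_2(s/r')$ is a simple random walk which steps up with probability $1/3$. Its expected number of visits to $j\in\Z$ is $3m(2^{-j})$. Summing over $j$, we obtain
\[
\EE[m(T_2/t)\mid r']\le C\frac{r'}{\sqrt t}\log\Big(2+\frac{\sqrt t}{r'}\Big),\qquad\EE[m(Q_2/\lambda^4)\mid r']\le C\frac{r'}\lambda.
\]
In particular $T_2<\infty$. Since $s\to0$, the phase ends with $X=0$ and $\hat Z=0$.

The last two bounds are concave and increasing in $r'$. So Jensen's inequality and \eqref{subadd} give \eqref{stT}. Stopping $Z$ when $\int R^2dt$ reaches $\lambda^4$ and using Chebyshev's inequality, we get
\[
\PP(|z'-z|>\lambda^2)\le C\,\EE\,m\big((Q_1+Q_2)/\lambda^4\big).
\]
This gives \eqref{stZ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}(iii)]
Constants may now depend on the starting points. For $\lambda\ge1$ put $L_1(\lambda)=1+\log\lambda$ and $L_2(\lambda)=1+\log L_1(\lambda)$. We say that a random state $(0,z)$ is \emph{of class $\theta$} if $\rho=1+|z|^{1/2}$ satisfies
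\[
\PP(\rho\ge\lambda)\le CL_2(\lambda)^\theta/\lambda\quad\mbox{for all }\lambda\ge1.
\]
We first reflect until $X=0$. By Lemma~\ref{refl}, this takes a time with tail $O(t^{-1/2})$, and leads to a state of class $2^{-d}$.

Suppose that we have reached a state of class $\theta\in[2^{-d},\frac12]$ with $z\in W_i$ and $W_i\ne W_{i-1}$. Apply Lemma~\ref{stage}, conditionally on $z$, with
\[
r=\rho\,h(\rho),\qquad h=L_2^{\theta-1}/L_1.
\]
The function $h$ is nonincreasing, and $c\le r\le\rho$. A dyadic decomposition gives
\[
\EE[r;\rho\le\lambda]\le C\sum_{1\le2^j\le\lambda}\frac{L_2(2^j)^{2\theta-1}}{L_1(2^j)}\le CL_2(\lambda)^{2\theta},
\]
as well as $\EE[(\rho/\lambda)^\alpha;\rho\le\lambda]\le CL_2(\lambda)^\theta/\lambda$ for $\alpha\in\{\frac32,2\}$. By \eqref{stZ}, the new state is of class $2\theta$.

For large $t$, put $\lambda=\sqrt t$ and $\lambda_0=\lambda h(\lambda)\in[1,\lambda]$. If $\rho\le\lambda_0$, then $\rho^2/(r\sqrt t)\le\rho/\lambda_0$. So \eqref{stT} gives
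\begin{align*}
\PP(T>t)&\le\PP(\rho>\lambda_0)+C\,\EE\big[(\rho/\lambda_0)^{3/2};\rho\le\lambda_0\big]+C\frac{L_1(\lambda)}\lambda\EE[r;\rho\le\lambda]\\
&\le C\frac{L_2(\lambda)^\theta}{\lambda_0}+C\frac{L_1(\lambda)L_2(\lambda)^{2\theta}}\lambda\le C\frac{L_1(\lambda)L_2(\lambda)}\lambda.
\end{align*}
We start with $i=d$ and decrease $i$, skipping the indices with $W_i=W_{i-1}$. At most $d$ stages bring us to $(0,0)$, and each of them begins with $\theta\le\frac12$. The coupling time is at most the sum of their durations and that of the first reflection. The theorem follows.
\end{proof}

\end{document}
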